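\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Flory--Huggins systems]{Unconditional positivity of the stabilized semi-implicit method for multi-component Flory--Huggins systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical stabilized scheme for Cahn--Hilliard equations evaluates the potential at the old time level, so that every step is a linear solve with a fixed matrix. For the logarithmic Flory--Huggins potential it is not clear that this scheme is even defined, since nothing in it visibly keeps the concentrations positive. The published theory either modifies the logarithm or restricts the time step. We prove that in two dimensions a single stabilization constant, independent of the time step, the mesh and the final time, keeps all concentrations uniformly positive and makes the original energy decrease. The result covers large data, any number of components, unequal gradient coefficients, any constant mobility matrix, and lumped finite elements on any nonobtuse mesh. In three dimensions we obtain positivity and energy decay under a condition that couples the constant to the time step and is compatible with convergence. We also prove temporal error estimates which are uniform in the mesh.
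\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cahn--Hilliard system for a mixture of $N\ge2$ components \cite{EL91}. The mixture occupies a bounded, connected Lipschitz polytope $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$. Its concentrations $u=(u_1,\dots,u_N)$ take values in the open Gibbs simplex $\Sigma_+$, where
\[
\Sigma=\Bigl\{s\in\mathbb R^N:\sum_i s_i=1\Bigr\},\qquad
\Sigma_+=\{s\in\Sigma: s_i>0\ \text{for all } i\},\qquad
\Sigma_0=\Bigl\{s\in\mathbb R^N:\sum_i s_i=0\Bigr\}.
\]
The free energy is
\begin{equation}\label{energy}
\int_\Omega\Bigl(\frac\nu2\sum_i\gamma_i|\nabla u_i|^2+F(u)\Bigr)dx,\qquad
F(s)=\sum_i\theta_is_i\log s_i-\frac12\sum_{i,j}\chi_{ij}s_is_j .
\end{equation}
Here $\nu,\gamma_i,\theta_i$ are positive and $\chi$ is an arbitrary symmetric matrix. After changing $\nu$ we may assume $\gamma_i\ge1$. Throughout, $\mathbb R^N$ carries the inner product $s\cdot s'=\sum_i\gamma_is_is_i'$ and the corresponding norm, so that $|s_i|\le|s|$. The gradient $f:\Sigma_+\to\Sigma_0$ of $F$ along $\Sigma$ is then
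\begin{equation}\label{f}
f_i(s)=\frac1{\gamma_i}\Bigl(\partial_iF(s)-\sum_j\omega_j\partial_jF(s)\Bigr),\qquad
\omega_j=\frac{\gamma_j^{-1}}{\sum_k\gamma_k^{-1}},
\end{equation}
and the system reads
\begin{equation}\label{CH}
\partial_tu=L\Delta\mu,\qquad \mu=-\nu\Delta u+f(u),
\end{equation}
with homogeneous Neumann conditions for $u$ and $\mu$. The mobility $L$ is a constant, symmetric, positive definite map of $\Sigma_0$. (An Onsager matrix $\mathsf M$ corresponds to $L=\mathsf M\operatorname{diag}(\gamma_i)$.) For $N=2$ and $\theta_1=\theta_2$, the difference $u_1-u_2$ solves the usual Cahn--Hilliard equation with logarithmic potential.

Solutions of \eqref{CH} conserve the mass of each component and dissipate \eqref{energy}. In two dimensions they are also known to be \emph{strictly separated}, which means that the concentrations are bounded below by a positive constant. This is due to Miranville and Zelik \cite{MZ04} for binary mixtures, and to Gal, Grasselli, Poiatti and Shomberg \cite{GGPS23} for systems with equal gradient coefficients. In three dimensions no such result is available for all times and large data, even when $N=2$.

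The established way to keep a numerical solution inside $\Sigma_+$ is to treat the logarithm implicitly. Copetti and Elliott \cite{CE92} did so with the backward Euler method under a restriction on the step; see \cite{BB96,BCE96} for systems. Chen, Wang, Wang and Wise \cite{CWWW19} removed the restriction in the binary case by convex splitting. Each step of these methods is a singular nonlinear problem, and the design of solvers for it is a subject of its own; see \cite{LLLQ26} for the multi-component case. Linear schemes based on energy quadratization \cite{YZ19} avoid this cost, but they regularize the logarithm and dissipate a modified energy.

The simplest linear method is the stabilized scheme \cite{HLT07,SY10}
\begin{equation}\label{semi}
\frac{u^{n+1}-u^n}\tau=L\Delta\bigl(-\nu\Delta u^{n+1}+A(u^{n+1}-u^n)+f(u^n)\bigr),
\end{equation}
where $\tau>0$ is the time step and $A$ is a constant. Shen and Yang \cite{SY10} proved its energy stability for globally Lipschitz $f$. For the quartic potential, Li, Qiao and Tang \cite{LQT16} removed the Lipschitz assumption by means of the borderline Sobolev embedding in two dimensions, and Li \cite{Li22} obtained maximum norm bounds for large steps. In these works it is enough to bound $u^n$ by some constant. For \eqref{energy} a bound of that kind does not help, because the computation stops as soon as one concentration reaches zero at one point.

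Tang \cite{T20} singled out semi-implicit schemes for the logarithmic energy as a challenge. Wang, Kou and Cai \cite{WKC20} reported that a related stabilized scheme respects the physical bounds in Cahn--Hilliard computations, without a proof. The result closest to ours is that of Li and Tang \cite{LT21}. They proved strict separation and energy stability of \eqref{semi} with $A=0$, for a binary mixture on the two-dimensional torus, provided that $\tau$ is small enough. This leaves the following question.

\smallskip
\noindent Problem: \emph{can a fixed constant $A$ make the scheme \eqref{semi}, with the logarithm explicit and unmodified, well defined and energy stable for every time step?}
\smallskip

We show that the answer is yes in two dimensions, at the fully discrete level and for the general system \eqref{CH}. In three dimensions our answer is partial.

Fix a conforming simplicial mesh of $\Omega$, and let $\varphi_x$ be the piecewise linear hat function at the node $x$. Our only assumption on the mesh is
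\begin{equation}\label{mesh}
\int_\Omega\nabla\varphi_x\cdot\nabla\varphi_y\le0\qquad\text{for all nodes }x\ne y .
\end{equation}
It holds if no dihedral angle is obtuse. For continuous piecewise linear functions, define the lumped inner product and the discrete operator $K=-\Delta_h$ by
\[
(v,w)=\sum_x v(x)\cdot w(x)\int_\Omega\varphi_x,\qquad (Kv,w)=\int_\Omega\nabla v\cdot\nabla w .
\]
Nonlinear functions are evaluated at the nodes, and the discrete energy is $E(v)=\frac\nu2(Kv,v)+(F(v),1)$. The scheme is
\begin{equation}\label{scheme}
\begin{cases}
u^{n+1}-u^n=-\tau LK\mu^{n+1},\\
\mu^{n+1}=\nu Ku^{n+1}+A(u^{n+1}-u^n)+f(u^n),\qquad n\ge0 .
\end{cases}
\end{equation}
If $u^n$ takes values in $\Sigma_+$, the increment is the unique $\Sigma_0$-valued solution of
\[
(I+A\tau LK+\nu\tau LK^2)(u^{n+1}-u^n)=-\tau LK\bigl(\nu Ku^n+f(u^n)\bigr).
\]
In an eigenbasis of $L$ these are $N-1$ scalar problems whose matrices do not depend on $n$. The masses and the constraint $\sum_iu_i=1$ are preserved. We assume that $u^0$ is $\Sigma$-valued and that, for some $\rho_0,R>0$,
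\begin{equation}\label{data}
u^0_i\ge\rho_0\quad(1\le i\le N),\qquad (Ku^0,Ku^0)\le R^2 .
\end{equation}
The second condition holds on every mesh for the Ritz projection of an $H^2$ function that satisfies the Neumann condition. By \emph{the data} we mean $\Omega,N,\nu,\gamma_i,\theta_i,\chi,L,\rho_0$ and $R$. The mesh is not part of the data.

\begin{thm}[Unconditional positivity and energy stability in 2D]\label{thm1}
Let $d=2$ and assume \eqref{mesh} and \eqref{data}. There are $A_0\ge1$ and $\rho>0$, depending only on the data, with the following property. For every $A\ge A_0$ and every $\tau>0$, the scheme \eqref{scheme} is defined for all $n$, it satisfies $u^n_i\ge\rho$ for all $n$ and $i$, and
\begin{equation}\label{law}
E(u^{n+1})+\tau(LK\mu^{n+1},\mu^{n+1})\le E(u^n),\qquad n\ge0 .
\end{equation}
\end{thm}

\begin{rem}
The dependence of $A_0$ on $\rho_0$ cannot be avoided. At a constant state $c$ and for $L=I$, the linearized scheme has the amplification factors
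\[
1-\frac{\nu\lambda+\zeta}{(\tau\lambda)^{-1}+A+\nu\lambda},
\]
where $\lambda>0$ is an eigenvalue of $K$ and $\zeta$ is an eigenvalue of $Df(c)$. Near the boundary of $\Sigma_+$ some of these factors are less than $-1$, and the energy of a small perturbation increases.
\end{rem}

\begin{rem}
Our $A_0$ is large. With the other data fixed, the proof bounds $\log A_0$ by a power of $1/\nu$ as $\nu\to0$. One does not have to know $A_0$ in order to compute. One may start with $A=1$, and restart with $A$ doubled whenever positivity or \eqref{law} fails. Theorem \ref{thm1} bounds the number of restarts independently of the step, the mesh and the final time.
\end{rem}

\begin{thm}[Positivity and energy stability in 3D]\label{thm2}
Let $d=3$ and assume \eqref{mesh} and \eqref{data}. There is $C_*>0$, depending only on the data, such that if $A,\tau>0$ satisfy
\begin{equation}\label{cond3}
\log A\ge\Theta:=C_*\bigl(1+(A\tau)^{-1/4}\bigr),
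\end{equation}
then \eqref{scheme} is defined for all $n$, $u^n_i\ge e^{-\Theta}$ for all $n$ and $i$, and \eqref{law} holds.
\end{thm}

\begin{rem}\label{rem3}
For any $\tau_0>0$, one constant $A$ satisfies \eqref{cond3} for all $\tau\ge\tau_0$. For small $\tau$ one may take $A=(2C_*)^4\tau^{-1}|\log\tau|^{-4}$. Then $A\tau\to0$ as $\tau\to0$, which by the next theorem is enough for convergence.
\end{rem}

To measure the temporal error we compare $u^n$ with the semi-discrete solution $u_h$, defined by
\begin{equation}\label{ode}
\partial_tu_h=-LK\bigl(\nu Ku_h+f(u_h)\bigr),\qquad u_h(0)=u^0 .
\end{equation}
It exists for all time by Proposition \ref{prop_ode}. For $\Sigma_0$-valued $v$ of mean zero, let $\|v\|_{-1}^2=(L^{-1}K^{-1}v,v)$.

\begin{thm}[$H^{-1}$ error estimate]\label{thm3}
Under the assumptions of Theorem \ref{thm1} or of Theorem \ref{thm2}, let $w^0=\nu Ku^0+f(u^0)$. Then for all $n\ge0$,
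\begin{equation}\label{error}
\|u^n-u_h(n\tau)\|_{-1}\le Ce^{Cn\tau}\min\Bigl\{(A\tau)^{1/2},\ (1+\|\nabla w^0\|_2)A\tau\Bigr\},
\end{equation}
where $C$ depends only on the data.
\end{thm}

The last theorem identifies the only obstacle to a step-independent constant in three dimensions.

\begin{thm}[Fixed stabilization in 3D]\label{thm4}
Let $d=3$ and assume \eqref{mesh} and \eqref{data}. Suppose that all components of $u_h$ are at least $\rho_1>0$ on $[0,T]$. Then the conclusions of Theorem \ref{thm1} hold up to time $T$, with $A_0$ and $\rho$ depending only on the data, $\rho_1$ and $T$.
\end{thm}

\begin{rem}
Conversely, if the conclusion of Theorem \ref{thm4} holds, then letting $\tau\to0$ on a fixed mesh gives $u_{h,i}\ge\rho$ on $[0,T]$. In the same way Theorem \ref{thm1} shows that, in two dimensions, $u_h$ is strictly separated uniformly in time and in the mesh.
\end{rem}

The proofs start from a Lipschitz truncation of $f$ and show that the truncation is never active. As in \cite{LQT16}, the borderline two-dimensional embedding is what removes the Lipschitz assumption. We apply it to the chemical potential, as Miranville and Zelik \cite{MZ04} did for the differential equation and its viscous version. Two steps are particular to the explicit scheme. The first is an $H^1$ bound on $\mu^n$ which is independent of $A$, $\tau$ and the truncation. The second is a barrier argument. We split $\mu^n$ into a bounded part and a part that is very small in $L^2$, and we subtract from $u^n$ its linear response to the small part. What remains cannot leave a slightly smaller simplex.

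We close the introduction with notation and some inequalities that are uniform in the mesh. The letters $C$ and $c$ denote positive constants depending only on the data. We write $\bar v$ for the mean of $v$, and $\|v\|_p$ for the lumped norms, so that $\|v\|_p^p=(|v|^p,1)$ and $\|v\|_\infty=\max_x|v(x)|$. We also write $\|\nabla v\|_2^2=(Kv,v)$. For piecewise linear $v$,
\begin{equation}\label{equiv}
\|v\|_{L^p(\Omega)}\le\|v\|_p\le C_d\|v\|_{L^p(\Omega)},\qquad 1\le p\le\infty .
\end{equation}
The first inequality follows from convexity. The second follows from $\max_S|v|\le C_d|S|^{-1}\int_S|v|$, which holds for affine functions on any simplex $S$ by affine invariance. In particular the Poincar\'e inequality holds for the lumped norm, with a constant independent of the mesh.

By \eqref{mesh}, the matrix of $K$ has nonpositive off-diagonal entries and zero row sums. Hence, for $t>0$, the operators $e^{-tK}$ and $(I+tK)^{-1}$ preserve order and constants. Being symmetric, they also contract $\|\cdot\|_1$.

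\begin{lem}\label{lem_ineq}
Let $\bar v=0$. Then
\begin{align}
\|e^{-tK}v\|_\infty&\le Ct^{-d/4}e^{-ct}\|v\|_2,&& t>0,\label{heat}\\
\|v\|_\infty&\le C\|K^{7/8}v\|_2,\label{sob}\\
\|v\|_\infty&\le C\|\nabla v\|_2^{1/2}\|Kv\|_2^{1/2},&& d=3,\label{agmon}\\
\|v\|_p&\le C\sqrt p\,\|\nabla v\|_2,&& d=2,\quad 2\le p<\infty .\label{trud}
\end{align}
\end{lem}

\begin{proof}
It suffices to treat scalar $v$. Inequality \eqref{trud} is Trudinger's inequality \cite{Tr67} on $\Omega$ combined with \eqref{equiv}.

For \eqref{heat} we use Nash's argument \cite{N58}. By \eqref{equiv}, the Nash inequality on $\Omega$ gives $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$. Thus $y=\|e^{-tK}v\|_2^2$ satisfies $y'\le-c\|v\|_1^{-4/d}y^{1+2/d}$, and so $\|e^{-tK}v\|_2\le Ct^{-d/4}\|v\|_1$. Since $(e^{-tK}v,g)=(v,e^{-tK}(g-\bar g))$ for every $g$, duality gives $\|e^{-tK}v\|_\infty\le Ct^{-d/4}\|v\|_2$. We apply this at time $t/2$ to $e^{-tK/2}v$, and the Poincar\'e inequality supplies the factor $e^{-ct}$.

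Inequality \eqref{sob} follows from \eqref{heat} and the formula $v=\Gamma(7/8)^{-1}\int_0^\infty t^{-1/8}e^{-tK}K^{7/8}v\,dt$, because $1/8+d/4<1$. For \eqref{agmon}, write $v=\int_0^\infty e^{-tK}Kv\,dt$ and note that
\[
\|e^{-tK}Kv\|_\infty\le Ct^{-3/4}\|e^{-tK/2}Kv\|_2\le Ct^{-3/4}\min\{\|Kv\|_2,\ t^{-1/2}\|\nabla v\|_2\}.
\]
Now split the integral at $t=\|\nabla v\|_2^2/\|Kv\|_2^2$.
\end{proof}

\section{Proof of the stability theorems}

\subsection{The truncated scheme}
Fix $\kappa\ge1$ such that $|\sum_{i,j}\chi_{ij}s_is_j|\le\kappa\sum_is_i^2$ for all $s\in\mathbb R^N$. For a parameter $M>0$, set
\[
\eta_i=e^{-M/\theta_i},\qquad \eta_*=\min_i\eta_i,\qquad A(M)=\kappa+\max_i\frac{\theta_i}{\eta_i}.
\]
Choose $M_1$, depending only on the data, so that $\eta_i\le\rho_0/4$ and $\theta_i/\eta_i\ge8N\kappa$ for all $i$ when $M\ge M_1$. In this subsection we always assume
\begin{equation}\label{standing}
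M\ge M_1,\qquad A\ge A(M),\qquad \tau>0 .
\end{equation}
It is essential that the constants $C$ below depend on none of $M$, $A$ and $\tau$.

Let $\Phi_i(r)=\theta_ir\log r$ for $r\ge\eta_i$. For $r<\eta_i$, continue $\Phi_i$ by its second order Taylor polynomial at $\eta_i$. Put
\[
\Phi(s)=\sum_i\Phi_i(s_i),\qquad \tilde F(s)=\Phi(s)-\frac12\sum_{i,j}\chi_{ij}s_is_j ,
\]
and define $\tilde f:\Sigma\to\Sigma_0$ and $\tilde E$ from $\tilde F$ as $f$ and $E$ were defined from $F$. We have $\tilde F(s)=F(s)$ and $\tilde f(s)=f(s)$ when $s_i\ge\eta_i$ for all $i$. Since $0<\Phi_i''\le\theta_i/\eta_i$ and $\gamma_i\ge1$, the symmetric map $D\tilde f(s)$ of $\Sigma_0$ satisfies
\begin{equation}\label{hess}
-A\le-\kappa\le D\tilde f(s)\le A,\qquad s\in\Sigma .
\end{equation}
We denote the mean of $u^0$ by $\bar u$.

\begin{lem}\label{lem_pot}
For all $s\in\Sigma$, we have $\tilde F(s)\ge-C$ and
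\begin{equation}\label{coer}
\frac{\rho_0}2|\tilde f(s)|\le\tilde f(s)\cdot(s-\bar u)+C(1+|s|^2).
\end{equation}
\end{lem}

\begin{proof}
Write $r^-=\max\{-r,0\}$. Since $\eta_i<1/e$, we have $\Phi_i'(\eta_i)\le0$, and therefore
\[
\Phi_i(r)\ge-\theta_i+\frac{\theta_i}{2\eta_i}(r^-)^2\ge-\theta_i+4N\kappa(r^-)^2,\qquad r\in\mathbb R .
\]
On $\Sigma$ we have $\sum_is_i^2\le(1+2\sum_is_i^-)^2\le2+8N\sum_i(s_i^-)^2$. Hence $\tilde F\ge-\kappa-\sum_i\theta_i$.

The second estimate is the usual device for controlling the mean chemical potential \cite{KNP95}. Let $p(s)\in\Sigma_0$ be the gradient of $\Phi$ along $\Sigma$. If $e\in\Sigma_0$ and $|e|\le\rho_0/2$, all components of $\bar u+e$ lie in $[\rho_0/2,1]$, so $\Phi(\bar u+e)\le0$. By convexity,
\[
p(s)\cdot e\le p(s)\cdot(s-\bar u)+\Phi(\bar u+e)-\Phi(s)\le p(s)\cdot(s-\bar u)+C .
\]
Maximize over $e$ and use $|\tilde f(s)-p(s)|\le C|s|$.
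\end{proof}

Until further notice, $(u^n,\mu^n)$ denotes the solution of \eqref{scheme} with $\tilde f$ in place of $f$. It exists for all $n$. The function $u^n$ is $\Sigma$-valued with mean $\bar u$, and $\mu^n$ is $\Sigma_0$-valued. Let $X$ be the space of $\Sigma_0$-valued finite element functions of mean zero, and write $\Pi v=v-\bar v$. Set
\[
\delta^n=u^{n+1}-u^n\in X,\qquad w^n=\nu Ku^n+\tilde f(u^n),\qquad
Q=\frac1\tau L^{-1}K^{-1}+A+\nu K\quad\text{on }X .
\]
The scheme gives
\begin{equation}\label{descent}
Q\delta^n=-\Pi w^n .
\end{equation}
The quantity that we shall follow is the dissipation in one step,
\begin{equation}\label{Dn}
D_n=(Q\delta^n,\delta^n)=\tau(LK\mu^{n+1},\mu^{n+1})+A\|\delta^n\|_2^2+\nu\|\nabla\delta^n\|_2^2 .
\end{equation}
With $\beta=\kappa^2\|L\|/(2\nu)$, Young's inequality on each eigenspace of $K$ gives
\begin{equation}\label{young}
\kappa\|v\|_2^2\le\frac\nu2\|\nabla v\|_2^2+\beta\|v\|_{-1}^2,\qquad v\in X .
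\end{equation}

\begin{lem}\label{lem_D}
Inequality \eqref{law} holds with $\tilde E$ in place of $E$. Moreover,
\begin{gather}
\sum_{n\ge0}D_n+\sup_{n\ge0}\bigl(\|u^n\|_2+\|\nabla u^n\|_2\bigr)\le C,\label{D1}\\
D_n\le C\min\Bigl\{\frac1A,\ \tau+\frac1{n+1}\Bigr\},\label{D2}\\
\sum_{n\ge0}\|\nabla\delta^n\|_2^2\le C\tau\bigl(1+\|\nabla w^0\|_2^2\bigr).\label{D3}
\end{gather}
\end{lem}

\begin{proof}
By Taylor's formula, \eqref{hess} and \eqref{descent},
\begin{align*}
\tilde E(u^{n+1})-\tilde E(u^n)&\le(w^n,\delta^n)+\frac A2\|\delta^n\|_2^2+\frac\nu2\|\nabla\delta^n\|_2^2\\
&=-\tau(LK\mu^{n+1},\mu^{n+1})-\frac A2\|\delta^n\|_2^2-\frac\nu2\|\nabla\delta^n\|_2^2\le-\frac12D_n .
\end{align*}
This proves the energy law. By \eqref{data} we have $\tilde E(u^0)=E(u^0)\le C$ and $\|w^0\|_2\le C$. Together with $\tilde F\ge-C$ and the Poincar\'e inequality, this gives \eqref{D1}.

Next, $\Pi(w^{n+1}-w^n)=H_n\delta^n$, where
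\[
H_nv=\nu Kv+\Pi\Bigl(\int_0^1D\tilde f(u^n+s\delta^n)\,ds\ v\Bigr)
\]
defines a symmetric operator on $X$. Subtracting \eqref{descent} at two consecutive steps yields
\[
\delta^{n+1}=S_n\delta^n,\qquad S_n=I-Q^{-1}H_n .
\]
The operator $S_n$ is symmetric for the inner product $(Q\,\cdot,\cdot)$. By \eqref{hess} and \eqref{young},
\begin{equation}\label{H}
H_n\le Q,\qquad H_n\ge-\frac\kappa AQ,\qquad H_n\ge\frac\nu2K-\beta\tau Q .
\end{equation}
Thus the spectrum of $S_n$ lies in $[0,1+\epsilon]$, where $\epsilon=\min\{\kappa/A,\beta\tau\}\le1$. It follows that $D_{n+1}\le(1+\epsilon)^2D_n\le D_n+3\epsilon D_n$. Summing and using \eqref{D1}, we obtain
\begin{equation}\label{almost}
D_n\le D_k+C\epsilon,\qquad 0\le k\le n .
\end{equation}
Also,
\[
D_0=(Q^{-1}\Pi w^0,\Pi w^0)\le\min\bigl\{A^{-1}\|w^0\|_2^2,\ C\tau\|\nabla w^0\|_2^2\bigr\}.
\]
The choice $k=0$ in \eqref{almost} gives $D_n\le C/A$. Averaging \eqref{almost} over $k=0,\dots,n$ gives the other half of \eqref{D2}.

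Finally, the bound on the spectrum implies $S_n^2\le(1+\epsilon)S_n$ for the same inner product. With the last inequality in \eqref{H},
\[
D_{n+1}\le(1+\epsilon)\bigl(D_n-(H_n\delta^n,\delta^n)\bigr)\le(1+3\beta\tau)D_n-\frac\nu2\|\nabla\delta^n\|_2^2 .
\]
Summation over $n$ gives \eqref{D3}.
\end{proof}

Estimate \eqref{D2} controls $\nabla\mu^{n+1}$ only away from the initial time. The next lemma covers the initial layer.

\begin{lem}\label{lem_layer}
There is $t_*>0$, depending only on the data, such that $\|u^n-u^0\|_\infty\le\rho_0/2$ whenever $n\tau\le t_*$.
\end{lem}

\begin{proof}
Put $g^k=\Pi(\nu Ku^0+\tilde f(u^k))$. Iterating \eqref{descent} gives
\[
u^n-u^0=-\sum_{j=0}^{n-1}(I-\nu Q^{-1}K)^jQ^{-1}g^{n-1-j}.
\]
Suppose that the claim holds for all $k<n$. Then $u^k_i\ge\rho_0/2$, so $\|g^k\|_2\le C$ for these $k$.

The operators $K$ and $L$ commute. On a joint eigenvector in $X$ with eigenvalues $\lambda$ and $l$, the operator $\nu Q^{-1}K$ is multiplication by
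\[
\xi=\frac{\nu\lambda}{(\tau l\lambda)^{-1}+A+\nu\lambda}\in(0,1).
\]
Since $\xi\le C\tau\lambda^2$ and $\xi(1-\xi)^j\le(j+1)^{-1}$, the corresponding eigenvalue of $K^{7/8}(I-\nu Q^{-1}K)^jQ^{-1}$ satisfies
\[
\nu^{-1}\lambda^{-1/8}\xi(1-\xi)^j\le C\tau^{1/16}\xi^{15/16}(1-\xi)^j\le C\tau^{1/16}(j+1)^{-15/16}.
\]
By \eqref{sob}, we conclude that $\|u^n-u^0\|_\infty\le C(n\tau)^{1/16}$. For small $t_*$ this closes the induction.
\end{proof}

Let $n_0=\lfloor t_*/\tau\rfloor$, which may be zero. Then $u^n_i\ge\rho_0/2\ge2\eta_i$ for $n\le n_0$, and $(n+1)\tau>t_*$ for $n\ge n_0$.

\begin{lem}\label{lem_mu}
For every $n\ge n_0$,
\[
|\overline{\mu^{n+1}}|+\|\nabla\mu^{n+1}\|_2+(A\tau)^{1/2}\|K\mu^{n+1}\|_2+A\|\delta^n\|_2\le C .
\]
\end{lem}

\begin{proof}
By \eqref{D2} we have $D_n\le C\tau$ and $AD_n\le C$. In view of \eqref{Dn} and $\delta^n=-\tau LK\mu^{n+1}$, this bounds the last three terms. We test the second equation of the scheme with $u^n-\bar u$ and use these bounds, \eqref{D1} and the Poincar\'e inequality:
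\[
(\tilde f(u^n),u^n-\bar u)=(\Pi\mu^{n+1},u^n-\bar u)-\nu(Ku^{n+1},u^n)-A(\delta^n,u^n-\bar u)\le C .
\]
Now \eqref{coer} gives $\|\tilde f(u^n)\|_1\le C$. Since $\mu^{n+1}$ and $\tilde f(u^n)$ have the same mean, the lemma follows.
\end{proof}

We turn to the barrier argument. Put $\sigma=\min_j\omega_j/\max_j\gamma_j$.

\begin{lem}\label{lem_barrier}
There are $M_2\ge M_1$ and $C_1>0$, depending only on the data, with the following property. Let $M\ge M_2$, and suppose that for each $n\ge n_0$ one can write
\begin{equation}\label{split}
\mu^{n+1}=a^n+b^n,\qquad \|a^n\|_\infty\le\frac{\sigma M}2,\qquad b^n\in X,\qquad C_1\|b^n\|_2\le\eta_* .
\end{equation}
Then $u^n_i\ge\eta_i$ for all $n\ge0$ and all $i$. Consequently $u^n$ solves the original scheme \eqref{scheme}, and \eqref{law} holds.
\end{lem}

\begin{proof}
\emph{Step 1: the response to the small part.} Define $z^{n_0}=0$ and $(A+\nu K)z^{n+1}=Az^n+b^n$ for $n\ge n_0$. Then
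\[
z^n=\frac1A\sum_{j=1}^{n-n_0}\Bigl(I+\frac\nu AK\Bigr)^{-j}b^{n-j}
=\frac1A\sum_{j=1}^{n-n_0}\int_0^\infty\frac{s^{j-1}e^{-s}}{(j-1)!}\,e^{-s\nu K/A}\,b^{n-j}\,ds .
\]
For each $s$, the weights $s^{j-1}e^{-s}/(j-1)!$ have sum at most one. Hence \eqref{heat} and the substitution $t=s\nu/A$ give
\[
\|z^n\|_\infty\le\frac C\nu\int_0^\infty t^{-d/4}e^{-ct}\,dt\ \sup_k\|b^k\|_2=:C_1\sup_k\|b^k\|_2 .
\]
This defines $C_1$, which does not depend on $A$. By \eqref{split}, $\|z^n\|_\infty\le\eta_*$.

\emph{Step 2: a lower bound for the remainder.} The function $y^n=u^n-z^n$ satisfies
\begin{equation}\label{y}
(A+\nu K)y^{n+1}=Ay^n-\tilde f(u^n)+a^n,\qquad n\ge n_0 .
\end{equation}
We prove by induction that $y^n_i\ge2\eta_i$ for all $i$. This holds at $n=n_0$. Assume it at step $n$, fix a node, and omit the superscript $n$. By Step 1,
\[
\eta_j\le u_j\le y_j+\eta_j\qquad\text{for all }j .
\]
In particular $u\in\Sigma_+$ and $\tilde f(u)=f(u)$.

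Let $\ell_j=\theta_j\log u_j$. Every $\ell_j$ is at least $-M$. Moreover, at least one component of $u$ is at least $1/N$, and for that component $\ell_j\ge-C$. Therefore
\[
\sum_j\omega_j\ell_j\ge-\bigl(1-\min_j\omega_j\bigr)M-C .
\]
On the other hand, by concavity of the logarithm and $A\ge\theta_i/\eta_i$,
\[
\ell_i\le\theta_i\log(y_i+\eta_i)\le\theta_i\log(3\eta_i)+\frac{\theta_i}{3\eta_i}(y_i-2\eta_i)\le-M+C+A(y_i-2\eta_i).
\]
The terms in \eqref{f} that contain no logarithm are bounded on $\Sigma_+$. Since $\gamma_i\ge1$, we obtain
\[
f_i(u)\le-\sigma M+C_2+A(y_i-2\eta_i),
\]
where $C_2$ depends only on the data.

Let $M_2=\max\{M_1,2C_2/\sigma\}$. Then at every node the $i$th component of the right side of \eqref{y} is at least
\[
2A\eta_i+\sigma M-C_2-\frac{\sigma M}2\ge2A\eta_i .
\]
The operator $A(A+\nu K)^{-1}$ preserves order and constants, so $y^{n+1}_i\ge2\eta_i$. This completes the induction.

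We have shown that $u^n_i\ge\eta_i$ for $n\ge n_0$, and Lemma \ref{lem_layer} gives the same for $n\le n_0$. Thus $\tilde f(u^n)=f(u^n)$ and $\tilde E(u^n)=E(u^n)$ for all $n$, and \eqref{law} follows from Lemma \ref{lem_D}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Assume \eqref{standing}. By Lemma \ref{lem_mu} and \eqref{trud}, there is $G>0$ depending only on the data such that
\[
\|\mu^{n+1}\|_p\le G\sqrt p,\qquad p\ge2,\quad n\ge n_0 .
\]
Put $m=\sigma M/4$. Let $r^n$ equal $\mu^{n+1}$ at the nodes where $|\mu^{n+1}|>m$, and let it vanish at the other nodes. If $M$ is so large that $p=m^2/(eG)^2\ge2$, then
\[
\|r^n\|_2^2\le m^{2-p}\|\mu^{n+1}\|_p^p\le m^2\Bigl(\frac{G\sqrt p}m\Bigr)^p=m^2e^{-p}.
\]
Thus $\|r^n\|_2\le CMe^{-cM^2}$. Set $b^n=\Pi r^n$ and $a^n=\mu^{n+1}-b^n$. Then
\[
\|a^n\|_\infty\le\frac{\sigma M}4+CMe^{-cM^2},\qquad \|b^n\|_2\le CMe^{-cM^2}.
\]
The last bound decays like a Gaussian in $M$, whereas $\eta_*=\exp(-M/\min_i\theta_i)$ decays only exponentially. Hence there is $M_0\ge M_2$, depending only on the data, such that \eqref{split} holds for $M=M_0$, for every $A\ge A(M_0)$ and every $\tau>0$. Lemma \ref{lem_barrier} now gives the theorem with
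\[
A_0=A(M_0),\qquad \rho=\exp\bigl(-M_0/\min_i\theta_i\bigr). \qed
\]

\subsection{Proof of Theorem \ref{thm2}}
Under \eqref{standing}, Lemma \ref{lem_mu} and \eqref{agmon} give
\[
\|\mu^{n+1}\|_\infty\le C_3\bigl(1+(A\tau)^{-1/4}\bigr),\qquad n\ge n_0,
\]
with $C_3$ depending only on the data. Given $A$ and $\tau$, define
\[
M=\max\{M_2,\,2C_3/\sigma\}\bigl(1+(A\tau)^{-1/4}\bigr).
\]
If $C_*$ is large enough in terms of the data, then $A(M)\le e^\Theta$ and $\eta_*\ge e^{-\Theta}$. Thus \eqref{cond3} implies \eqref{standing}, and \eqref{split} holds with $b^n=0$. Lemma \ref{lem_barrier} completes the proof. \qed

\section{Bounds on the semi-discrete solution}

For the error analysis we need to know that $u_h$ never reaches the boundary of the simplex. A lower bound that depends on the mesh is sufficient.

\begin{prop}\label{prop_ode}
Under \eqref{data}, problem \eqref{ode} has a unique $\Sigma_+$-valued solution on $[0,\infty)$.
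\end{prop}

\begin{proof}
The vector field in \eqref{ode} is smooth on the set of $\Sigma_+$-valued functions, and it preserves the mean. It is therefore enough to bound the components from below on bounded subintervals of the maximal interval of existence.

Let $w=\nu Ku_h+f(u_h)$ and $q=\partial_tu_h=-LKw$. From $Df\ge-\kappa$ and \eqref{young},
\[
\frac d{dt}(LKw,w)=-2\bigl(q,\nu Kq+Df(u_h)q\bigr)\le2\beta\|q\|_{-1}^2=2\beta(LKw,w).
\]
So $\|\nabla w\|_2$ is bounded on bounded intervals. Moreover,
\[
(f(u_h),u_h-\bar u)\le(w,u_h-\bar u)\le C\|\nabla w\|_2 .
\]
Letting $M\to\infty$ in \eqref{coer} gives the same inequality for $f$ on $\Sigma_+$. Hence $\|f(u_h)\|_1$ is bounded, and so is $\|f(u_h)\|_\infty$ because the mesh is fixed. By \eqref{f}, the differences $\theta_i\log u_{h,i}-\theta_j\log u_{h,j}$ are bounded. At each node one component is at least $1/N$, so all components are bounded away from zero.
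\end{proof}

\section{Error estimate}

\subsection{Auxiliary estimate for the truncated scheme}
We insert the piecewise linear interpolant of the iterates into \eqref{ode} and estimate the residual, in the spirit of \cite{NSV00}.

\begin{prop}\label{prop_err}
Assume \eqref{standing}, let $u^n$ solve the truncated scheme, and let $T>0$. Suppose that one of the following holds:
\begin{enumerate}
\item $u^n_i\ge\eta_i$ for all $n$ and $i$;
\item $u_{h,i}\ge\eta_i$ on $[0,T]$ for all $i$.
\end{enumerate}
Then \eqref{error} holds for $n\tau\le T$, with $C$ depending only on the data.
\end{prop}

\begin{proof}
For $t=(n+s)\tau$ with $0\le s\le1$, put $U(t)=u^n+s\delta^n$ and $e=U-u_h\in X$. Then $e(0)=0$ and
\[
\partial_tU=-LK\bigl(\nu KU+\tilde f(U)+r\bigr),\qquad
r=\nu(1-s)K\delta^n+A\delta^n+\tilde f(u^n)-\tilde f(U).
\]
Consequently,
\[
\frac12\frac d{dt}\|e\|_{-1}^2+\nu\|\nabla e\|_2^2=-\bigl(\tilde f(U)-f(u_h),e\bigr)-(r,e).
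\]
In case (1) we have $\tilde f(U)=f(U)$, and in case (2) we have $f(u_h)=\tilde f(u_h)$. Both $Df$ and $D\tilde f$ are bounded below by $-\kappa$. So in either case \eqref{young} gives
\[
-\bigl(\tilde f(U)-f(u_h),e\bigr)\le\kappa\|e\|_2^2\le\frac\nu2\|\nabla e\|_2^2+\beta\|e\|_{-1}^2 .
\]
By \eqref{hess} and the Poincar\'e inequality,
\[
|(r,e)|\le C\bigl(\|\nabla\delta^n\|_2+A\|\delta^n\|_2\bigr)\|\nabla e\|_2 .
\]
Young's inequality and Gronwall's lemma now yield
\[
\|e(t)\|_{-1}^2\le Ce^{2\beta t}\,\tau\sum_{n\ge0}\bigl(\|\nabla\delta^n\|_2^2+A^2\|\delta^n\|_2^2\bigr),\qquad 0\le t\le T .
\]
Recall that $A\ge1$. By \eqref{Dn} and \eqref{D1}, the sum is at most $CA$. By the Poincar\'e inequality and \eqref{D3}, it is also at most $CA^2\tau(1+\|\nabla w^0\|_2^2)$. These two bounds give \eqref{error}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The proofs of Theorems \ref{thm1} and \ref{thm2} each provide a value of $M$ for which \eqref{standing} holds and $u^n_i\ge\eta_i$. Apply case (1) of Proposition \ref{prop_err} with arbitrary $T$. \qed

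\subsection{Proof of Theorem \ref{thm4}}
In this proof $C'$ denotes constants depending on the data, $\rho_1$ and $T$. Fix $M\ge M_1$ such that $\eta_i\le\rho_1/2$ for all $i$. Let $A\ge A(M)$, and let $u^n$ solve the truncated scheme. For this fixed $M$ we have $|\tilde f(s)|\le C'(1+|s|)$. Thus the identity
\[
\nu Ku^n=\mu^n-A\delta^{n-1}-\tilde f(u^{n-1}),
\]
together with Lemma \ref{lem_mu} and \eqref{D1}, shows that $\|Ku^n\|_2\le C'$ whenever $n\tau>t_*$.

For $t_*<t\le T$, apply this bound with $A=A(M)$ and $\tau=t/n$, and let $n\to\infty$ on the given mesh. Case (2) of Proposition \ref{prop_err} shows that $u^n\to u_h(t)$, so $\|Ku_h(t)\|_2\le C'$.

Now return to general $A\ge A(M)$ and $\tau>0$. Let $t_*<n\tau\le T$ and $e=u^n-u_h(n\tau)$. By \eqref{sob}, interpolation and Proposition \ref{prop_err},
\[
\|e\|_\infty\le C\|e\|_{-1}^{1/12}\|Ke\|_2^{11/12}\le C'(A\tau)^{1/24}.
\]
Choose $\alpha>0$ so that the right side is at most $\rho_1/2$ when $A\tau\le\alpha$.

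\emph{Case 1: $A\tau\le\alpha$.} The last estimate and Lemma \ref{lem_layer} give $u^n_i\ge\frac12\min\{\rho_0,\rho_1\}\ge\eta_i$ for $n\tau\le T$. The truncation is therefore inactive up to time $T$, and \eqref{law} follows from Lemma \ref{lem_D}.

\emph{Case 2: $A\tau>\alpha$.} Let $\Theta_0=C_*(1+\alpha^{-1/4})$. If $A\ge e^{\Theta_0}$, then Theorem \ref{thm2} applies to \eqref{scheme}. It gives \eqref{law} and the lower bound $e^{-\Theta_0}$.

The theorem follows with $A_0=\max\{A(M),e^{\Theta_0}\}$ and $\rho=\min\{\rho_0/2,\rho_1/2,e^{-\Theta_0}\}$. \qed

\section{Concluding remarks}

We have shown that in two dimensions the explicit logarithm acts as a barrier for every time step, once the stabilization exceeds a constant determined by the data. The truncation appears only in the proof. The computation uses the original potential, with no cut-off and no nonlinear solver. Several questions are not answered here.

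\begin{itemize}
\item Size of the constant. Our $A_0$ comes from a global $H^1$ bound on the chemical potential, and it is probably far from optimal for small $\nu$. A local version of Lemma \ref{lem_D} would be the natural way to improve it.

\item Three dimensions. Without a separation hypothesis, the choice of $A$ in Remark \ref{rem3} gives only a logarithmic rate in \eqref{error}. Theorem \ref{thm4} allows a fixed $A$, but only on intervals where $u_h$ is separated.

\item Other discretizations and models. Step 2 of Lemma \ref{lem_barrier} uses the positivity of $(A+\nu K)^{-1}$, the one-step form of the scheme, and the diagonal form of the gradient energy. Lemma \ref{lem_D} uses that the mobility is constant. Spectral methods, higher order time stepping and concentration-dependent mobilities therefore need further arguments.
\end{itemize}

\end{document}
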